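\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title[Graphon particle systems: Sharp concentration bounds]{Graphon particle systems on dense and sparse graphs: Sharp uniform-in-time concentration bounds}
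\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C80, 60J60, 60K35}
\keywords{graphons, sparse random graphs, mean field interaction, concentration bounds, long time behavior, innovation process}

\begin{abstract}
We study $n$ diffusions interacting through a graph sampled from a graphon with sparsity parameter $p$. The Wasserstein-1 distance between their empirical measure and the graphon limit is shown to have Gaussian tails at speed $n$ beyond a multiple of $\gamma_d(n)+1/(np)$, where $\gamma_d(n)$ is the rate for independent samples. The bounds hold over finite horizons for Lipschitz coefficients, and uniformly in time under a condition that allows non-convex confinement. For bounded interactions every $p\ge 1/n$ is covered. For unbounded ones we restrict the largest degree; this is no restriction when $p=1$, and in general it cannot be avoided over the infinite horizon. The speed and both terms of the threshold are optimal. This strengthens results of Bayraktar--Wu and Bayraktar--Kim.
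\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how closely, and with what probability, a system of diffusions on a random graph follows its graphon limit. Let $I:=[0,1]$ and let $G\colon I\times I\to[0,1]$ be measurable. The limit consists of the $\R^d$-valued processes
\begin{equation}\label{eq:limit}
\bar X_u(t)=\bar X_u(0)+\int_0^t\Big(f(\bar X_u(s))+\int_I\int_{\R^d}b(\bar X_u(s),x)G(u,v)\,\bar\mu_{v,s}(dx)\,dv\Big)ds+B_u(t)
\end{equation}
for $u\in I$. Here $\bar\mu_{v,s}$ is the law of $\bar X_v(s)$, the $B_u$ are standard Brownian motions, and all initial states and Brownian motions are independent. The finite system is
\begin{equation}\label{eq:finite}
X^n_i(t)=\bar X_{i/n}(0)+\int_0^t\Big(f(X^n_i(s))+\frac1{np}\sum_{j=1}^n\xi_{ij}\,b(X^n_i(s),X^n_j(s))\Big)ds+B_{i/n}(t)
\end{equation}
for $i=1,\dots,n$, with random weights $\xi_{ij}\in[0,1]$ of mean $pG(\frac in,\frac jn)$. We want deviation bounds for the Wasserstein distance $W_1(\nu^n_t,\hat\mu_t)$, where
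\[
\nu^n_t:=\frac1n\sum_{i=1}^n\delta_{X^n_i(t)},\qquad \hat\mu_t:=\int_I\bar\mu_{u,t}\,du .
\]

On the complete graph such bounds are due to Bolley, Guillin and Villani \cite{BGV}; see also \cite{DLR,LWZ}. Bayraktar and Wu \cite{BW} treated graphons with $p=1$. They proved
\begin{equation}\label{eq:BW}
\PP\Big(\sup_{t\le T}W_1(\nu^n_t,\hat\mu_t)>\eps\Big)\le C(1+\eps^{-2})e^{-K\sqrt n\,\eps},\qquad
\sup_{t\ge0}\PP\big(W_1(\nu^n_t,\hat\mu_t)>\eps\big)\le Ce^{-K\sqrt n\,\eps}
\end{equation}
for $n\ge N_0\max(\eps^{-(d'+2)},1)$ and $d'>d$, the second bound under strong convexity. They reach the exponent $n\eps^2$ when the weights are deterministic or $b(\cdot,0)$ is bounded.

On sparse graphs, the law of large numbers holds when $np\to\infty$ \cite{OR,BCW}. The closest concentration results are those of Bayraktar and Kim \cite{BK}, over a finite horizon. For \eqref{eq:finite} they obtain exponential bounds in $W_1$ when $b$ is the Fourier transform of a finite measure, and in the bounded Lipschitz metric otherwise. They control the graph through a cut norm, whose typical size is $(np)^{-1/2}$. Le Bris and Poquet \cite{LBP} bound $\E W_1$ uniformly in time for non-convex confinement and a homogeneous limit. Their error also contains the term $(np)^{-1/2}$.

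An error of the order of the inverse degree appears in the sharp entropy estimates of Lacker, Yeung and Zhou \cite{LYZ}. These compare the law of a group of particles with a product measure that depends on the graph. That measure reduces to the mean-field law when all row sums of the interaction matrix equal one, which is not the case in \eqref{eq:finite}. Building on \cite{LYZ}, Shkolnikov and Yeung \cite{SY} prove a central limit theorem for such matrices and smooth bounded coefficients, covering Erd\H os--R\'enyi graphs with $np\gg\sqrt n$. For the normalization in \eqref{eq:finite}, a central limit theorem is known when $np^4\to\infty$ \cite{CLP}. We know of no deviation bound for \eqref{eq:finite} on sparse graphs that is uniform in time or that goes below the scale $(np)^{-1/2}$.

Theorems \ref{thm:finite} and \ref{thm:infinite} below give bounds of the form $e^{-Kn\eps^2}$ for
\begin{equation}\label{eq:rho}
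\eps\ge C\rho_n,\qquad \rho_n:=\gamma_d(n)+\frac1{np},\qquad
\gamma_d(n):=\begin{cases}n^{-1/2},&d=1,\\ \sqrt{\log(1+n)/n},&d=2,\\ n^{-1/d},&d\ge3.\end{cases}
\end{equation}
For $p=1$ they improve the exponent, the prefactor and the range of $\eps$ in \eqref{eq:BW} with no extra hypothesis, and they relax convexity. For $p<1$ they need only a Lipschitz $b$, and the graph contributes $1/(np)$ in place of $(np)^{-1/2}$. For unbounded $b$ the bounds hold on an event on which no degree is too large. Proposition \ref{prop:sharp} shows that the speed $n$ and the term $1/(np)$ are optimal, and that this event cannot be dropped over the infinite horizon. We do not treat the distance $W_2$, which \cite{BK} also considers, nor the superlinear drifts allowed in \cite{LBP}.

The main difficulty is the term $1/(np)$. The drift of each particle differs from its graph average by an amount of order $(np)^{-1/2}$, so estimating this difference pathwise loses a square root. We observe that the law of the system, averaged over the graph, depends only on the conditional expectation of the difference given a stretch of the trajectories (Proposition \ref{prop:perturb}). We then show that one edge changes the law of all $n$ trajectories on a time window by $O(1/(np))$ in a weighted total variation norm, wherever the window lies (Proposition \ref{prop:influence}). Resampling one edge at a time shows that the conditional expectation is $O(1/(np))$ (Proposition \ref{prop:bias}).

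The individual tools are known. We use Eberle's reflection coupling \cite{Eb}, which was applied to graphs in \cite{LBP}, and we deduce concentration from contraction in the manner of \cite{DGW,LWZ}. Averaging the path law over random couplings is classical for spin glass dynamics \cite{BG}; see \cite{AH} for recent quantitative work. Changing one coupling at a time is in the spirit of Lindeberg's method \cite{Ch}. Lipschitz projections onto graphs of bounded degree appear in \cite{BBDS}. Further sources are named where they are used.

\subsection{Organization}
Section \ref{sec:model} contains the assumptions and results. The proofs occupy Section \ref{sec:proofs}, whose central part is Section \ref{sec:bias}. Auxiliary lemmas are proved in Appendices \ref{app:A}--\ref{app:C}.

\subsection{Notation}
We write $\jb x:=(1+|x|^2)^{1/2}$, $\cL(X)$ for the law of $X$, $|\sigma|$ for the variation of a signed measure, and $H(\cdot\|\cdot)$ for relative entropy. For a matrix, $|A|_1:=\sum_{i,j}|A_{ij}|$. Given $T>0$, the spaces $E:=(\R^d)^n$ and $\cC:=C([0,T]:E)$ carry the norms
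\[
\|x\|:=\frac1n\sum_{i=1}^n|x_i|,\qquad \|y\|_T:=\frac1n\sum_{i=1}^n\sup_{r\le T}|y_i(r)| ,
\]
and Lipschitz constants refer to these norms. For a path $y$ in $E$, its window at time $t$ is $y[t]:=(y(t+r))_{r\in[0,T]}\in\cC$. Positive constants $C,K$ may change from line to line. They depend on $T$, on the parameter $\Lambda$ below and on the data in the assumptions, but never on $n,p,t,\eps$ or a test functional.

\section{Model, assumptions, results}\label{sec:model}

\noindent\textbf{Standing Assumptions.}
\begin{itemize}
\item The initial laws $\bar\mu_{u,0}$ are measurable in $u$, and $\sup_u\int e^{\theta_0|x|^2}\bar\mu_{u,0}(dx)<\infty$ for some $\theta_0>0$.
\item $|f(x)-f(x')|\le K_f|x-x'|$ and $|b(x,y)-b(x',y')|\le K_b(|x-x'|+|y-y'|)$.
\item $I$ is partitioned into intervals $I_1,\dots,I_N$ such that $G$ is Lipschitz on each $I_k\times I_l$, and $u\mapsto\bar\mu_{u,0}$ is $W_1$-Lipschitz on each $I_k$.
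\item $p\in[1/n,1]$. The weights $\xi_{ij}\in[0,1]$ have mean $pG(\frac in,\frac jn)$ and are independent of the initial states and Brownian motions. Either they are mutually independent, or $\xi_{ij}=\xi_{ji}$ and those with $i\le j$ are mutually independent.
\end{itemize}

These assumptions include those of \cite{BW}, where $p=1$. Both systems have unique solutions, $\bar\mu_{u,t}$ is measurable in $u$, and $\sup_u\E|\bar X_u(t)|^4$ is locally bounded in $t$; see \cite{BCW} and \cite[Proposition 2.1]{BW}. Long-time results use the following condition, modeled on \cite{Eb}.

\begin{Condition}\label{cond}
There are $M\ge1$, $\lambda_0>2MK_b$ and a concave $h\in C^2([0,\infty))$ with $h(0)=0$, $1\le h'\le M$ and $h''$ bounded, such that
\begin{equation}\label{eq:h}
2h''(r)+h'(r)\,\frac{(x-y)\cdot(f(x)-f(y))}{r}\le-\lambda_0h(r)\qquad\text{whenever } r=|x-y|>0 .
\end{equation}
\end{Condition}

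\begin{Remark}
The choice $h(r)=r$, $M=1$ gives exactly the convexity assumption \cite[Condition 2.1]{BW}. Now suppose only that $(x-y)\cdot(f(x)-f(y))\le-c|x-y|^2$ for $|x-y|\ge R$, where $c,R>0$. Put
\[
a:=K_fR+1,\qquad M:=1+2e^{aR},\qquad h(r):=r+(M-1)(1-e^{-ar})/a .
\]
The left side of \eqref{eq:h} is at most $a-a(M-1)e^{-ar}\le-1$ for $r\le R$, and at most $-cr$ for $r\ge R$. So \eqref{eq:h} holds with $\lambda_0=\min(c,1/R)/M$, and Condition \ref{cond} holds for small $K_b$. This covers confining potentials with several wells.
\end{Remark}

Fix $\Lambda>1$. It is arbitrary, except that under Condition \ref{cond} we require
\[
\lambda:=\lambda_0-2\Lambda MK_b>0 .
\]
Let $\cG_n$ be the event that every row sum and column sum of $(\xi_{ij})$ is at most $\Lambda np$. It is the whole space if $p\ge1/\Lambda$. In general, Chernoff's bound gives
\begin{equation}\label{eq:chernoff}
\PP(\cG_n^c)\le 2n\,e^{-(\Lambda\log\Lambda-\Lambda+1)np}.
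\end{equation}
Recall $\rho_n$ from \eqref{eq:rho}. The first theorem needs only the standing assumptions.

\begin{Theorem}\label{thm:finite}
For every $T>0$ there are $C,K\in(0,\infty)$ such that, for all $n$, $p$ and $\eps\ge C\rho_n$,
\[
\PP\Big(\sup_{0\le t\le T}W_1(\nu^n_t,\hat\mu_t)>\eps,\ \cG_n\Big)\le e^{-Kn\eps^2}.
\]
If $b$ is bounded, the probability without $\cG_n$ is at most $e^{-Kn\eps(\eps\wedge np)}$.
\end{Theorem}

\begin{Theorem}\label{thm:infinite}
Under Condition \ref{cond} there are $C,K\in(0,\infty)$ such that, for all $n$, $p$ and $\eps\ge C\rho_n$,
\[
\sup_{t\ge0}\PP\Big(\sup_{t\le s\le t+1}W_1(\nu^n_s,\hat\mu_s)>\eps,\ \cG_n\Big)\le e^{-Kn\eps^2}.
\]
If $b$ is bounded, the probabilities without $\cG_n$ are at most $e^{-Kn\eps(\eps\wedge np)}$.
\end{Theorem}

\begin{Remark}
For $p=1$, both bounds in \eqref{eq:BW} become $e^{-Kn\eps^2}$ for all $\eps\ge C\gamma_d(n)$. For $d\ge3$ the requirement is thus $n\ge C\eps^{-d}$. A union bound in Theorem \ref{thm:infinite} controls the supremum over $[0,T]$ at the cost of a factor $\lceil T\rceil$, so the estimate stays useful over exponentially long times.
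\end{Remark}

Both theorems follow from a comparison with the independent particles $\bar X^n:=(\bar X_{i/n})_{i\le n}$. Its threshold does not deteriorate with the dimension in its dependence on $n$.

\begin{Theorem}\label{thm:compare}
Fix $T>0$. Let $\TT:=\{0\}$, or assume Condition \ref{cond} and let $\TT:=[0,\infty)$. There are $C,K\in(0,\infty)$ such that, for all $n$, $p$, $t\in\TT$, all $1$-Lipschitz $\Phi\colon\cC\to\R$ and all $\eps\ge C(n^{-1/2}+(np)^{-1})$,
\[
\PP\Big(\big|\Phi(X^n[t])-\E\Phi(\bar X^n[t])\big|>\eps,\ \cG_n\Big)\le e^{-Kn\eps^2}.
\]
If $b$ is bounded, the probability without $\cG_n$ is at most $e^{-Kn\eps(\eps\wedge np)}$.
\end{Theorem}

The proof also identifies a long-time limit, and shows that one typical graph works for all times.

\begin{Corollary}\label{cor}
Assume Condition \ref{cond}.
\begin{enumerate}[(i)]
\item There is a probability measure $\hat\mu_\infty$ with $W_1(\hat\mu_t,\hat\mu_\infty)\le Ce^{-\lambda t}$. Hence Theorem \ref{thm:infinite} holds with $\hat\mu_\infty$ in place of $\hat\mu_s$ for $t\ge\lambda^{-1}\log(C/\eps)$.
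\item There is an event $\mathcal Q_n$, determined by $\xi$, with $\PP(\mathcal Q_n^c)\le Ce^{-K\sqrt n}$ and the following property. On $\mathcal Q_n\cap\cG_n$, and on all of $\mathcal Q_n$ if $b$ is bounded,
\[
\sup_{t\ge0}\PP\big(W_1(\nu^n_t,\hat\mu_t)>\eps\,\big|\,\xi\big)\le e^{-Kn\eps^2}\qquad\text{for all }\eps\ge C\rho_n .
\]
\end{enumerate}
\end{Corollary}

The term $\gamma_d(n)$ cannot be improved: it is the order of $\E W_1(\nu_0^n,\hat\mu_0)$ when the initial law is uniform on a cube \cite{AKT,BL}. The next result addresses the other features. Both examples satisfy Condition \ref{cond} with $h(r)=r$.

\begin{Proposition}\label{prop:sharp}
Let $d=1$, let $\bar\mu_{u,0}=\mathcal N(0,\frac12)$, and let the $\xi_{ij}$ be independent Bernoulli variables.
\begin{enumerate}[(i)]
\item Let $f(x)=-x$, $b\equiv1$ and $G\equiv\frac12$. There is an absolute constant $c>0$ such that, for all $n$, $p$, $t\ge1$ and $\eps>0$,
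\[
\PP\Big(W_1(\nu^n_t,\hat\mu_t)\le\frac c{np}\Big)\le e^{-c/(np^2)},\qquad
\PP\big(W_1(\nu^n_t,\hat\mu_t)>\eps\big)\ge\PP\big(|\mathcal N(0,1)|>\sqrt{2n}\,\eps\big).
\]
\item Let $f(x)=-3x$, $b(x,y)=x$, $G\equiv1$ and $p\le\frac18$. For every $\eps>0$,
\[
\liminf_{t\to\infty}\PP\big(W_1(\nu^n_t,\hat\mu_t)>\eps\big)\ge1-(1-e^{-8np})^n .
\]
\end{enumerate}
\end{Proposition}

By (i), the term $1/(np)$ is attained with high probability when $np\ll\sqrt n$; for $np\gtrsim\sqrt n$ it is dominated by $\gamma_d(n)$. The example extends to any $d$ by adding independent Ornstein--Uhlenbeck coordinates. By (ii), an unbounded interaction can destroy uniform-in-time convergence when $np\le\frac19\log n$, and \eqref{eq:chernoff} has the right form up to the constant in the exponent.

\section{Proofs}\label{sec:proofs}

Throughout, $T$ and $\TT$ are as in Theorem \ref{thm:compare}, and $D:=np\ge1$. Section \ref{sec:det} records properties of systems with deterministic weights, and Section \ref{sec:perturb} studies perturbations of their drift. The mean of a Lipschitz functional is estimated in Section \ref{sec:bias} and its fluctuations in Section \ref{sec:exp}. The last two sections finish the proofs.

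\subsection{Systems with deterministic weights}\label{sec:det}

For a nonnegative $n\times n$ matrix $A$ let
\[
V^A_i(x):=f(x_i)+\sum_jA_{ij}b(x_i,x_j).
\]
Let $X^A$ solve $dX=V^A(X)\,dt+dB$ with $X(0)=\bar X^n(0)$ and $B:=(B_{i/n})_{i\le n}$. Denote by $\cA$ the set of nonnegative matrices whose row and column sums are at most $\Lambda$. Put
\[
\Xi:=(\xi_{ij}/D),\qquad \bar A:=\E\,\Xi=\big(\tfrac1nG(\tfrac in,\tfrac jn)\big)\in\cA .
\]
Then $X^n=X^\Xi$ and $\cG_n=\{\Xi\in\cA\}$.

Call a measurable, locally bounded $V\colon[0,\infty)\times E\to E$ \emph{admissible} if
\[
V_i(t,x)=f(x_i)+\beta_i(t,x),\qquad \|\beta(t,x)-\beta(t,y)\|\le2\Lambda K_b\|x-y\| .
\]
Such a drift is $L$-Lipschitz in $x$, with $L:=K_f+2\Lambda K_b$. The drift $V^A$ is admissible for $A\in\cA$. So is the drift of $\bar X^n$, for which $\beta_i(t,x)=\bar b_{i/n}(t,x_i)$ with
\[
\bar b_u(t,x):=\int_I\int_{\R^d}b(x,y)G(u,v)\,\bar\mu_{v,t}(dy)\,dv .
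\]
The next two lemmas are proved in Appendix \ref{app:A}, and the third in Appendix \ref{app:B}.

\begin{Lemma}\label{lem:moment}
Let $q\ge1$ and $A\in\cA$. Let $X$ solve $dX=V^A(X)\,dt+dB$ from any initial law, and put $m(t):=\max_i\E\jb{X_i(t)}^q$. Then $m(t)\le C_q\,m(0)$ for $t\le T$. Under Condition \ref{cond}, $m(t)\le e^{-\lambda t}m(0)+C_q$ for all $t\ge0$. The same bounds hold for $m(t):=\sup_u\E\jb{\bar X_u(t)}^q$.
\end{Lemma}

\begin{Lemma}\label{lem:contract}
Assume Condition \ref{cond}. Let $P_{s,t}$ be the transition operator of $dX=V(t,X)\,dt+dB$ for an admissible $V$. If $\phi\colon E\to\R$ is $1$-Lipschitz, then $P_{s,t}\phi$ is $Me^{-\lambda(t-s)}$-Lipschitz.
\end{Lemma}

\begin{Lemma}\label{lem:bd}
Let $\zeta_1,\dots,\zeta_m$ be independent elements of a separable Banach space. Suppose $|\psi(z)-\psi(z')|\le\ell\sum_i|z_i-z'_i|$, and put $Z:=\psi(\zeta)-\E\psi(\zeta)$.
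\begin{enumerate}[(i)]
\item If $\max_i\E e^{a|\zeta_i|^2}\le a'$ for some $a,a'>0$, then $\E e^{\theta Z}\le e^{C(a,a')m\ell^2\theta^2}$ for all $\theta\in\R$.
\item If $\zeta_i\in[0,1]$ and $\operatorname{Var}\zeta_i\le p$ for all $i$, then $\E e^{\theta Z}\le e^{mp\ell^2\theta^2}$ for $|\theta|\le1/\ell$.
\end{enumerate}
\end{Lemma}

\subsection{Perturbations of the drift}\label{sec:perturb}

Let $V$ be admissible and consider an It\^o process
\begin{equation}\label{eq:Y}
dY(s)=\big(V(s,Y(s))+\alpha(s)\big)\,ds+dB(s).
\end{equation}
Here $B$ is a Brownian motion in a filtration for which $Y$ and $\alpha$ are progressive. We assume that $Y(0)$ is integrable and that $\E\|\alpha(s)\|$ is locally integrable in $s$.

\begin{Proposition}\label{prop:perturb}
Let $t\in\TT$ and let $\Phi\colon\cC\to\R$ be $1$-Lipschitz. Put $U(x):=\E\Phi(X^x[t])$, where $X^x$ solves \eqref{eq:Y} with $\alpha=0$ from the point $x$. Then $U$ is $C$-Lipschitz, and the following hold.
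\begin{enumerate}[(i)]
\item If $Y(0)=\bar X^n(0)$, there is a random variable $Z$ with $\E e^{\theta Z}\le e^{C\theta^2/n}$ for all $\theta\in\R$ and
\[
\big|\Phi(Y[t])-\E U(Y(0))-Z\big|\le C\sup_{s\le t+T}\|\alpha(s)\| .
\]
\item For any initial law,
\[
\big|\E\Phi(Y[t])-\E U(Y(0))\big|\le C\sup_{s\le t}\ \sup_{r\le T}\ \E\big\|\E\big[\alpha(s+r)\,\big|\,Y[s]\big]\big\| .
\]
In particular, the left side is at most $C\sup_{s\le t+T}\E\|\alpha(s)\|$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Choose $0=s_0<\dots<s_m=t$ and $s_{m+1}=t+T$ so that $J_k:=[s_k,s_{k+1}]$ has length $T$ for $k\ge1$, and $J_0$ has length at most $T$. If $t=0$ then $m=0$, and Condition \ref{cond} will not be used. For $x\in E$ and continuous $w\colon J_k\to E$, let $S_k(x,w)$ be the solution of
\[
y(s)=x+\int_{s_k}^sV(r,y(r))\,dr+w(s),\qquad s\in J_k .
\]
Write $\|\cdot\|_{J_k}$ for the analogue of $\|\cdot\|_T$ on $J_k$. Gronwall's inequality gives
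\begin{equation}\label{eq:ito}
\|S_k(x,w)-S_k(x',w')\|_{J_k}\le e^{LT}\big(\|x-x'\|+\|w-w'\|_{J_k}\big).
\end{equation}
Let $B^k:=B-B(s_k)$ on $J_k$. Starting from $\Phi_m:=\Phi$, define recursively
\[
U_k(x):=\E\Phi_k(S_k(x,B^k)),\qquad \Phi_{k-1}(y):=U_k(y(s_k)).
\]
Then $U_k=P_{s_k,t}U_m$ and $U_0=U$. By \eqref{eq:ito} and Lemma \ref{lem:contract}, $U$ is $C$-Lipschitz and $\Phi_k$ is $\ell_k$-Lipschitz, where $\ell_m=1$ and $\ell_k=Me^{LT}e^{-\lambda(m-k-1)T}$ for $k<m$. Thus $\sum_k(\ell_k+\ell_k^2)\le C$. We have the telescoping identity
\begin{equation}\label{eq:tele}
\Phi(Y[t])-U(Y(0))=\sum_{k=0}^m\big(\Phi_k(Y|_{J_k})-U_k(Y(s_k))\big).
\end{equation}

(i) Put $Z_k:=\Phi_k(S_k(Y(s_k),B^k))-U_k(Y(s_k))$. Since $Y|_{J_k}=S_k(Y(s_k),B^k+\int_{s_k}^\cdot\alpha)$, the $k$th term of \eqref{eq:tele} differs from $Z_k$ by at most $e^{LT}\ell_k\int_{J_k}\|\alpha\|$. Given the past at time $s_k$, the variable $Z_k$ is a centered Lipschitz function of $n$ independent Brownian paths. Lemma \ref{lem:bd}(i) with $\ell=e^{LT}\ell_k/n$ bounds its conditional moment generating function by $e^{C\ell_k^2\theta^2/n}$. The same lemma applies to $U(Y(0))-\E U(Y(0))$. Successive conditioning shows that $Z:=U(Y(0))-\E U(Y(0))+\sum_kZ_k$ has the required properties.

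(ii) Fix $k$. Let $(\mathcal Y_s)_{s\in J_k}$ be the usual augmentation of the filtration generated by $Y|_{[s_k,s]}$, and let $\hat\alpha$ be the optional projection of $\alpha$ onto it. The innovation process (see \cite[Chapter 7]{LS})
\[
\hat B(s):=Y(s)-Y(s_k)-\int_{s_k}^s\big(V(r,Y(r))+\hat\alpha(r)\big)dr=B^k(s)+\int_{s_k}^s(\alpha-\hat\alpha)\,dr
\]
is a continuous $(\mathcal Y_s)$-martingale with the same covariation as $B^k$. By L\'evy's theorem it is a Brownian motion independent of $Y(s_k)$. Hence $\E U_k(Y(s_k))=\E\Phi_k(S_k(Y(s_k),\hat B))$, whereas $Y|_{J_k}=S_k(Y(s_k),\hat B+\int_{s_k}^\cdot\hat\alpha)$. By \eqref{eq:ito}, the expectation of the $k$th term of \eqref{eq:tele} has modulus at most $e^{LT}\ell_k\int_{J_k}\E\|\hat\alpha(s)\|\,ds$. For $s<s_{k+1}$ we have $\mathcal Y_s\subset\sigma(Y[s_k])$ up to null sets, so Jensen's inequality gives $\E\|\hat\alpha(s)\|\le\E\|\E[\alpha(s)\,|\,Y[s_k]]\|$. Summing over $k$ completes the proof.
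\end{proof}

As a first application, we compare the limit with the system with averaged weights. Let $\bar\mu^n_s:=\frac1n\sum_i\bar\mu_{i/n,s}$.

\begin{Lemma}\label{lem:mf}
For $t\in\TT$, $s\le t+T$ and $1$-Lipschitz $\Phi\colon\cC\to\R$,
\[
W_1(\bar\mu^n_s,\hat\mu_s)\le\frac Cn,\qquad \big|\E\Phi(X^{\bar A}[t])-\E\Phi(\bar X^n[t])\big|\le\frac C{\sqrt n}.
\]
\end{Lemma}

\begin{proof}
Let $u,v$ lie in the same $I_k$. By Lemma \ref{lem:moment}, $|\bar b_u(s,x)-\bar b_v(s,x)|\le C|u-v|\jb x$. Apply Proposition \ref{prop:perturb}(ii) with one particle, $V=f+\bar b_u$, $Y=\bar X_v$ and $\alpha=(\bar b_v-\bar b_u)(\cdot,\bar X_v)$. Since $U$ is $C$-Lipschitz, Kantorovich duality gives
\[
W_1(\bar\mu_{u,s},\bar\mu_{v,s})\le C|u-v|+CW_1(\bar\mu_{u,0},\bar\mu_{v,0})\le C|u-v| .
\]
The points $v$ for which $v$ and $\lceil nv\rceil/n$ lie in different intervals $I_k$ have measure at most $N/n$. With Lemma \ref{lem:moment}, this yields the first claim, and also
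\begin{equation}\label{eq:riemann}
\Big|\bar b_{i/n}(s,x)-\sum_j\bar A_{ij}\int b(x,y)\,\bar\mu_{j/n,s}(dy)\Big|\le\frac Cn\jb x .
\end{equation}
Next, $\bar X^n$ solves \eqref{eq:Y} with $V=V^{\bar A}$, where $\alpha_i$ is the sum of the difference in \eqref{eq:riemann} at $x=\bar X_{i/n}(s)$ and of $\sum_j\bar A_{ij}\zeta_{ij}$, with
\[
\zeta_{ij}:=\int b(\bar X_{i/n}(s),y)\,\bar\mu_{j/n,s}(dy)-b(\bar X_{i/n}(s),\bar X_{j/n}(s)).
\]
We have $|\zeta_{ij}|\le K_b(|\bar X_{j/n}(s)|+\E|\bar X_{j/n}(s)|)$. Given $\bar X_{i/n}(s)$, the $\zeta_{ij}$ with $j\ne i$ are independent and centered. As $\bar A_{ij}\le1/n$, we get $\E|\alpha_i(s)|\le Cn^{-1/2}$, and Proposition \ref{prop:perturb}(ii) applies.
\end{proof}

\subsection{The bias due to the graph}\label{sec:bias}

We use two standard entropy estimates. If $Y$ solves \eqref{eq:Y}, and $X$ solves it with $\alpha=0$ and the same initial law, then
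\begin{equation}\label{eq:entropy}
H\big(\cL(Y[0])\,\|\,\cL(X[0])\big)\le\frac12\,\E\int_0^T\sum_i|\alpha_i(s)|^2\,ds .
\end{equation}
Indeed, the right side bounds the entropy of $\cL(B+\int_0^\cdot\alpha)$ relative to Wiener measure \cite[Proposition 1]{Le}. Apply this conditionally on $Y(0)$, and note that the solution map does not increase entropy. Second, for probability measures $\nu,\nu'$ and measurable $g$,
\begin{equation}\label{eq:hell}
\int|g|\,d|\nu-\nu'|\le\Big(2\int g^2\,d(\nu+\nu')\Big)^{1/2}H(\nu'\|\nu)^{1/2}.
\end{equation}
This follows from the Cauchy--Schwarz inequality and $\int(\sqrt{d\nu}-\sqrt{d\nu'})^2\le H(\nu'\|\nu)$.

The next result measures the influence of the weights. In part (ii), the function $g$ may depend on all $n$ particles and need not be continuous.

\begin{Proposition}\label{prop:influence}
Let $A,A'\in\cA$, $\delta:=|A-A'|_1$ and $s\in\TT$.
\begin{enumerate}[(i)]
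\item If $\Phi\colon\cC\to\R$ is $1$-Lipschitz, then $|\E\Phi(X^A[s])-\E\Phi(X^{A'}[s])|\le C\delta/n$.
\item If $g\colon\cC\to\R$ is measurable and $|g(y)|\le\jb{y_i(r)}+\jb{y_j(r)}$ for some $i,j$ and $r\le T$, then $|\E g(X^A[s])-\E g(X^{A'}[s])|\le C\delta$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The process $X^{A'}$ solves \eqref{eq:Y} with $V=V^A$ and $\alpha_k=\sum_l(A'_{kl}-A_{kl})\,b(X^{A'}_k,X^{A'}_l)$. By Minkowski's inequality and Lemma \ref{lem:moment},
\begin{equation}\label{eq:alpha}
\E\Big(\sum_k|\alpha_k(s+r)|\Big)^2\le C\delta^2,\qquad s\in\TT,\ r\le T .
\end{equation}
Part (i) follows from Proposition \ref{prop:perturb}(ii). We prove (ii) in three steps.

\textbf{Step 1 (One window).} Let $\mu_s,\mu'_s$ be the laws of $X^A(s),X^{A'}(s)$. Let $Q,Q'$ be the kernels that send an initial point to the law on $\cC$ of the solution with drift $V^A,V^{A'}$. Then
\begin{equation}\label{eq:split}
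\cL(X^A[s])-\cL(X^{A'}[s])=(\mu_s-\mu'_s)Q+\sigma_s,\qquad \sigma_s:=\mu'_sQ-\mu'_sQ' .
\end{equation}
By \eqref{eq:entropy} and \eqref{eq:alpha}, $H(\mu'_sQ'\|\mu'_sQ)\le C\delta^2$. Lemma \ref{lem:moment} bounds the second moments of $\jb{y_k(r)}$ under both measures, so \eqref{eq:hell} gives
\begin{equation}\label{eq:sigma}
\int\jb{y_k(r)}\,|\sigma_s|(dy)\le C\delta\qquad\text{for all }k\le n,\ r\le T .
\end{equation}
Define
\[
\omega(s):=\max_k\int\jb{x_k}\,|\mu_s-\mu'_s|(dx),\qquad \tau(s):=|\mu_s-\mu'_s|(E)\le\omega(s).
\]
If $\tau(s)>0$, we may apply Lemma \ref{lem:moment} with the initial law $|\mu_s-\mu'_s|/\tau(s)$. With \eqref{eq:split} and \eqref{eq:sigma}, this shows that the difference in (ii) is at most $C\omega(s)+C\delta$. Since $\omega(0)=0$, the case $\TT=\{0\}$ is proved. It remains to show that $\sup_s\omega(s)\le C\delta$ under Condition \ref{cond}. For $s\le T$, this follows from \eqref{eq:split} and \eqref{eq:sigma} for the window at time $0$.

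\textbf{Step 2 (Total variation).} Let $P_T$ be the transition operator for the drift $V^A$, and let $\phi\colon E\to[-1,1]$ be measurable. We use coupling by change of measure, as in \cite{ATW}. Given $x,y\in E$, let $X^x$ be the solution from $x$, and put $Y(r):=X^x(r)+(1-r/T)(y-x)$. Then $Y(0)=y$ and $Y(T)=X^x(T)$. Moreover, $Y$ solves \eqref{eq:Y} with $V=V^A$ and perturbation
\[
\tilde\alpha=V^A(X^x)-V^A(Y)-(y-x)/T,\qquad \sum_k|\tilde\alpha_k|\le(L+1/T)\,n\|x-y\| .
\]
By \eqref{eq:entropy} and \eqref{eq:hell}, $P_T\phi$ is $Cn$-Lipschitz. Part (i) then gives $|\int P_T\phi\,d(\mu_s-\mu'_s)|\le C\delta$. Evaluating \eqref{eq:split} at the end of the window yields $\tau(s+T)\le C\delta$. With Step 1, we conclude that $\tau(s)\le C\delta$ for all $s\ge0$.

\textbf{Step 3 (Weights).} We argue as in Harris' theorem \cite{HM}. Use \eqref{eq:split} at the end of the window, \eqref{eq:sigma}, and the second bound of Lemma \ref{lem:moment} with $q=1$. They give
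\[
\omega(s+T)\le e^{-\lambda T}\omega(s)+C\tau(s)+C\delta\le e^{-\lambda T}\omega(s)+C\delta .
\]
Iterating this proves $\sup_s\omega(s)\le C\delta$.
\end{proof}

The random matrix $\Xi$ need not belong to $\cA$, so we project it there. Given a nonnegative matrix $A$, scale each row whose sum exceeds $\Lambda$ so that its sum equals $\Lambda$. Then do the same to the columns of the result, and call the outcome $\Pi A$. We have $\Pi A\in\cA$, and $\Pi A=A$ for $A\in\cA$. The radial retraction onto a ball of a normed space is $2$-Lipschitz, and both steps only decrease entries. Therefore
\begin{equation}\label{eq:Pi}
|\Pi A-\Pi A'|_1\le4|A-A'|_1,\qquad \frac1n|A-\Pi A|_1\le\ex(A),
\end{equation}
where
\[
\ex(A):=\frac1n\sum_i\Big[\Big(\sum_jA_{ij}-\Lambda\Big)^++\Big(\sum_jA_{ji}-\Lambda\Big)^+\Big].
\]
Since $\operatorname{Var}\xi_{ij}\le\E\xi_{ij}\le p$, each row or column sum of $\Xi$ has mean at most $1$ and variance at most $1/D$. The inequality $(z-a)^+\le z^2/(4a)$ with $a=\Lambda-1$ gives
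\begin{equation}\label{eq:ex}
\E\ex(\Xi)\le C/D .
\end{equation}

For the rest of this section and the next, fix $t\in\TT$ and a $1$-Lipschitz $\Phi\colon\cC\to\R$. Put
\[
F(A):=\E\Phi(X^A[t]),\qquad A\in\cA .
\]

\begin{Proposition}\label{prop:bias}
$|\E F(\Pi\Xi)-F(\bar A)|\le C/D$.
\end{Proposition}

\begin{proof}
Let $Y:=X^{\Pi\Xi}$, so that $\E F(\Pi\Xi)=\E\Phi(Y[t])$. In the filtration that includes $\Xi$ at time $0$, this process solves \eqref{eq:Y} with $V=V^{\bar A}$ and
\[
\alpha_i=\sum_j\big((\Pi\Xi)_{ij}-\bar A_{ij}\big)\,b(Y_i,Y_j).
\]
By Proposition \ref{prop:perturb}(ii), it suffices to show that
\begin{equation}\label{eq:goal}
\E\big\|\E[\alpha(s+r)\,|\,Y[s]]\big\|\le C/D,\qquad s\le t,\ r\le T .
\end{equation}
Fix $s$ and $r$. Choose measurable $g_i\colon\cC\to\R^d$ with $|g_i|\le1$ such that $g_i(Y[s])$ is the direction of $\E[\alpha_i(s+r)\,|\,Y[s]]$. For deterministic $A\in\cA$ define
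\[
\psi_{ij}(A):=\E\big[g_i(X^A[s])\cdot b(X^A_i(s+r),X^A_j(s+r))\big].
\]
Lemma \ref{lem:moment} and Proposition \ref{prop:influence}(ii) give
\begin{equation}\label{eq:psi}
|\psi_{ij}(A)|\le C,\qquad |\psi_{ij}(A)-\psi_{ij}(A')|\le C|A-A'|_1 .
\end{equation}
Conditioning on $\Xi$, we see that the left side of \eqref{eq:goal} equals
\[
\frac1n\sum_i\E\big[g_i(Y[s])\cdot\alpha_i(s+r)\big]
=\frac1n\sum_{i,j}\E\big[\big((\Pi\Xi)_{ij}-\bar A_{ij}\big)\psi_{ij}(\Pi\Xi)\big].
\]
Replacing the factor $(\Pi\Xi)_{ij}$ by $\Xi_{ij}$ changes this by at most $C\,\E\ex(\Xi)\le C/D$, by \eqref{eq:Pi}, \eqref{eq:ex} and \eqref{eq:psi}.

Now fix $i,j$. Obtain $\Xi'$ from $\Xi$ by resampling $\xi_{ij}$ independently, changing $\xi_{ji}$ with it in the symmetric case. The pair $(\Xi,\Xi')$ is exchangeable, and $|\Xi-\Xi'|_1\le2|\Xi_{ij}-\Xi'_{ij}|$. By \eqref{eq:Pi} and \eqref{eq:psi},
\begin{align*}
\E\big[(\Xi_{ij}-\bar A_{ij})\psi_{ij}(\Pi\Xi)\big]
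&=\tfrac12\,\E\big[(\Xi_{ij}-\Xi'_{ij})\big(\psi_{ij}(\Pi\Xi)-\psi_{ij}(\Pi\Xi')\big)\big]\\
&\le C\,\E(\Xi_{ij}-\Xi'_{ij})^2\le Cp/D^2 .
\end{align*}
Summing over $i,j$ and dividing by $n$ gives $Cnp/D^2=C/D$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Exponential estimates}\label{sec:exp}

We separate the fluctuations caused by the noise and initial states from those caused by the graph.

\begin{Proposition}\label{prop:exp}
Let $\eps>0$.
\begin{enumerate}[(i)]
\item Let $A\in\cA$, or let $b$ be bounded and $A$ be any nonnegative matrix. Then
\[
\PP\big(|\Phi(X^A[t])-F(\Pi A)|>C\ex(A)+\eps\big)\le2e^{-Kn\eps^2}.
\]
\item We have
\[
\PP\big(|F(\Pi\Xi)-\E F(\Pi\Xi)|>\eps\big)\le2e^{-KnD\eps^2},\qquad
\PP\big(\ex(\Xi)>C/D+\eps\big)\le e^{-KnD\eps(\eps\wedge1)} .
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) The process $X^A$ solves \eqref{eq:Y} with $V=V^{\Pi A}$. If $A\in\cA$, then $\alpha=0$. If $b$ is bounded, then $\|\alpha(s)\|\le\sup|b|\cdot\ex(A)$ by \eqref{eq:Pi}. Apply Proposition \ref{prop:perturb}(i) and Markov's inequality.

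(ii) Both $F(\Pi\Xi)$ and $\ex(\Xi)$ are functions of at most $n^2$ independent weights. They are $\ell$-Lipschitz in each weight with $\ell=C/(nD)$; for the first this follows from Proposition \ref{prop:influence}(i) and \eqref{eq:Pi}. As $n^2p\ell^2=C^2/(nD)$, Lemma \ref{lem:bd}(ii) bounds the probability of each one-sided deviation of size $\eps$ from the mean by $e^{-KnD\eps(\eps\wedge1)}$. With \eqref{eq:ex}, this proves the second claim. Finally, $|A-A'|_1\le2\Lambda n$ on $\cA$, so $F$ has bounded oscillation by Proposition \ref{prop:influence}(i). Hence only $\eps\le C$ matters in the first claim, and it follows too.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:finite}--\ref{thm:compare} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Lemma \ref{lem:mf} and Proposition \ref{prop:bias} give
\begin{equation}\label{eq:mean}
\big|\E F(\Pi\Xi)-\E\Phi(\bar X^n[t])\big|\le C_1\big(n^{-1/2}+D^{-1}\big).
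\end{equation}
Let $\eps\ge C(n^{-1/2}+D^{-1})$ with $C$ large, so that the right side is at most $\eps/4$. The event in the theorem then requires
\[
|F(\Pi\Xi)-\E F(\Pi\Xi)|>\eps/4\qquad\text{or}\qquad|\Phi(X^\Xi[t])-F(\Pi\Xi)|>\eps/2 .
\]
Use Proposition \ref{prop:exp}(ii) for the first event, and Proposition \ref{prop:exp}(i), conditionally on $\Xi$, for the second. On $\cG_n$ we have $\ex(\Xi)=0$, and the resulting bound is $4e^{-Kn\eps^2}$. If $b$ is bounded, we may instead add the probability that $\ex(\Xi)$ exceeds a small multiple of $\eps$. For large $C$ this is at most $e^{-KnD\eps(\eps\wedge1)}\le e^{-Kn\eps(\eps\wedge D)}$. Finally, $n\eps(\eps\wedge D)\ge C$, so the numerical prefactors are absorbed by halving $K$ and increasing $C$.
\end{proof}

To pass to Wasserstein distances, we need the rate for the empirical measure $\bar\nu^n_s:=\frac1n\sum_i\delta_{\bar X_{i/n}(s)}$ of the independent particles. It is proved in Appendix \ref{app:C}.

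\begin{Lemma}\label{lem:indep}
For all $t\in\TT$, we have $\E\sup_{t\le s\le t+T}W_1(\bar\nu^n_s,\hat\mu_s)\le C\gamma_d(n)$.
\end{Lemma}

\begin{proof}[Proofs of Theorems \ref{thm:finite} and \ref{thm:infinite}]
The functional
\[
\Psi_t(y):=\sup_{r\le T}W_1\Big(\frac1n\sum_i\delta_{y_i(r)},\,\hat\mu_{t+r}\Big)
\]
is $1$-Lipschitz on $\cC$, and $\E\Psi_t(\bar X^n[t])\le C\gamma_d(n)$ by Lemma \ref{lem:indep}. Also $n^{-1/2}\le C\gamma_d(n)$. Apply Theorem \ref{thm:compare} to $\Psi_t$ with $\eps/2$. Take $\TT=\{0\}$ for Theorem \ref{thm:finite}, and $\TT=[0,\infty)$ with $T=1$ for Theorem \ref{thm:infinite}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $T=1$. For $A\in\cA$ and $1$-Lipschitz $\Phi$, the Markov property, \eqref{eq:ito} and Lemmas \ref{lem:moment} and \ref{lem:contract} give
\begin{equation}\label{eq:cauchy}
\big|\E\Phi(X^A[t+s])-\E\Phi(X^A[t])\big|\le Ce^{-\lambda t}\,\E\|X^A(s)-X^A(0)\|\le Ce^{-\lambda t}.
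\end{equation}

(i) Take $A=\bar A$ and $\Phi(y)=\frac1n\sum_i\phi(y_i(0))$, with $\phi$ $1$-Lipschitz on $\R^d$. Using Lemma \ref{lem:mf} and letting $n\to\infty$, we get $W_1(\hat\mu_{t+s},\hat\mu_t)\le Ce^{-\lambda t}$. The claim follows from the completeness of $W_1$ and the triangle inequality.

(ii) For integers $k\ge0$ let $F_k(A):=\E\Psi_k(X^A[k])$. By \eqref{eq:mean} and Lemma \ref{lem:indep}, $\E F_k(\Pi\Xi)\le C\rho_n$. Let $k_n:=\lceil\lambda^{-1}\log n\rceil$ and $\eta:=n^{-1/2}+D^{-1}$. Then $nD\eta^2\ge D+n/D\ge2\sqrt n$ and $nD\eta\ge n$. By Proposition \ref{prop:exp}(ii) and a union bound, the event
\[
\mathcal Q_n:=\Big\{\max_{k\le k_n}F_k(\Pi\Xi)+\ex(\Xi)\le C\rho_n\Big\}
\]
has probability at least $1-Ce^{-K\sqrt n}$. For $k>k_n$, part (i) and \eqref{eq:cauchy} give $|F_k-F_{k_n}|\le Ce^{-\lambda k_n}\le C/n$ on $\cA$. Hence $\sup_kF_k(\Pi\Xi)\le C\rho_n$ on $\mathcal Q_n$. Now apply Proposition \ref{prop:exp}(i) to $\Psi_{\lfloor t\rfloor}$ and absorb the prefactor as before.
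\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

(i) Let $a:=1-e^{-t}$ and $z_i:=\sum_j\Xi_{ij}-\frac12$. Solving the linear equations gives
\[
X^n_i(t)=O_i+\tfrac a2+az_i,\qquad \hat\mu_t=\mathcal N(\tfrac a2,\tfrac12),
\]
where the $O_i\sim\mathcal N(0,\frac12)$ are independent of each other and of $\xi$. The variable $Dz_1$ is a centered binomial with variance $v\in[D/4,D/2]$ and fourth moment at most $v+3v^2\le\frac54D^2$. Take the $1$-Lipschitz function $\phi(x):=-\cos(x-\frac a2)$. Since $1-\cos y\ge y^2/2-y^4/24$,
\[
\E\int\phi\,d(\nu^n_t-\hat\mu_t)=e^{-1/4}\,\E[1-\cos(az_1)]\ge e^{-1/4}\Big(\frac{a^2}{8D}-\frac{5a^4}{96D^2}\Big)\ge\frac1{50D}
\]
for $t\ge1$. The $\phi(X^n_i(t))$ are independent and take values in $[-1,1]$. Hoeffding's inequality therefore gives
\[
\PP\Big(W_1(\nu^n_t,\hat\mu_t)\le\frac1{100D}\Big)\le\exp\Big(-\frac n{2\cdot10^4D^2}\Big),
\]
which is the first claim. Given $\xi$, the difference of the means of $\nu^n_t$ and $\hat\mu_t$ is Gaussian with variance $1/(2n)$. Its modulus is at most $W_1(\nu^n_t,\hat\mu_t)$, and shifting a centered Gaussian only increases its two-sided tail. This gives the second claim.

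(ii) Here $dX^n_i=(\sum_j\Xi_{ij}-3)X^n_i\,dt+dB_{i/n}$, while the first moment of $\hat\mu_t$ stays bounded. Suppose $\sum_j\xi_{ij}\ge3D$ for some $i$. Given $\xi$, the variable $X^n_i(t)$ is then Gaussian with variance at least $t$, so
\[
W_1(\nu^n_t,\hat\mu_t)\ge|X^n_i(t)|/n-C\to\infty
\]
in probability as $t\to\infty$. With $k:=\lceil3D\rceil\le4D\le n$, a given row sum equals $k$ with probability at least
\[
(n/k)^kp^k(1-p)^n\ge4^{-4D}e^{-2D}\ge e^{-8D}.
\]
The rows are independent, and the claim follows. \qed

\appendix

\section{Moment and contraction estimates}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
We may assume $m(0)<\infty$. Then $m$ is locally bounded, because the drift has linear growth. First assume Condition \ref{cond}. Concavity gives $h(r)\ge rh'(r)$. Taking $y=0$ in \eqref{eq:h} and dividing by $h'(r)\ge1$, we obtain
\[
x\cdot f(x)\le-\lambda_0\jb x^2+C\jb x .
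\]
Also $|b(x,y)|\le C+K_b(\jb x+\jb y)$. Let $m_i(t):=\E\jb{X_i(t)}^q$. It\^o's formula, H\"older's inequality and the bound on the row sums give
\[
m_i'\le-q\lambda_0m_i+2q\Lambda K_b\,m+C_q\,m^{1-1/q}\le-q\lambda_0m_i+(q\lambda_0-\lambda)m+C_q .
\]
The last step uses $2\Lambda K_b\le\lambda_0-\lambda$ and $C_qm^{1-1/q}\le(q-1)\lambda m+C'_q$. Integrating and maximizing over $i$, we get
\[
e^{q\lambda_0t}m(t)\le m(0)+\int_0^te^{q\lambda_0s}\big((q\lambda_0-\lambda)m(s)+C_q\big)\,ds .
\]
Gronwall's inequality yields $m(t)\le e^{-\lambda t}m(0)+C_q/\lambda$. Without Condition \ref{cond}, the same computation gives $m_i'\le C_qm$, hence the bound on $[0,T]$. For $\bar X_u$, the sum against $A_{ij}$ is replaced by an integral against $G(u,v)\,dv$, whose mass is at most $1$, and the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:contract}]
We use the componentwise reflection coupling of \cite{Eb}. Fix $\delta>0$. Choose Lipschitz functions $\chi,\tilde\chi\colon\R^d\to[0,1]$ with $\chi^2+\tilde\chi^2=1$, such that $\chi(z)=0$ for $|z|\le\delta/2$ and $\chi(z)=1$ for $|z|\ge\delta$. With independent Brownian motions $W_i,\tilde W_i$, solve
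\begin{align*}
dX_i&=V_i(t,X)\,dt+\chi(Z_i)\,dW_i+\tilde\chi(Z_i)\,d\tilde W_i,\\
dY_i&=V_i(t,Y)\,dt+\chi(Z_i)(\mathrm{Id}-2e_ie_i^\top)\,dW_i+\tilde\chi(Z_i)\,d\tilde W_i,
\end{align*}
from $x$ and $y$ at time $s$. Here $Z_i:=X_i-Y_i$, $r_i:=|Z_i|$ and $e_i:=Z_i/r_i$, with $e_i:=0$ when $r_i=0$. The coefficients are Lipschitz. By L\'evy's theorem, $X$ and $Y$ both have the transition operators $P_{s,t}$. The noise in $Z_i$ is radial and vanishes near the origin. Applying It\^o's formula to smooth approximations of $|\cdot|$ that are exact outside a shrinking ball therefore gives
\[
dr_i=e_i\cdot\big(V_i(t,X)-V_i(t,Y)\big)\,dt+2\chi(Z_i)\,e_i\cdot dW_i .
\]
The drift of $h(r_i)$ is then at most
\[
-\lambda_0h(r_i)+M|\beta_i(t,X)-\beta_i(t,Y)|+C\delta .
\]
For $r_i\ge\delta$ this follows from \eqref{eq:h}. For $r_i<\delta$ it follows from $h''\le0$, the Lipschitz bound on $f$, and $h(r_i)\le M\delta$. Average over $i$, and use admissibility together with $r\le h(r)$, to obtain
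\[
\frac d{dt}\,\E\frac1n\sum_ih(r_i)\le-\lambda\,\E\frac1n\sum_ih(r_i)+C\delta .
\]
Since $r\le h(r)\le Mr$, we conclude that
\[
|P_{s,t}\phi(x)-P_{s,t}\phi(y)|\le\E\|Z(t)\|\le Me^{-\lambda(t-s)}\|x-y\|+C\delta/\lambda .
\]
Now let $\delta\to0$.
\end{proof}

\section{Bounded difference inequalities}\label{app:B}

\begin{proof}[Proof of Lemma \ref{lem:bd}]
This is the usual martingale argument. Write $Z=\sum_i\Delta_i$, with the martingale differences for the filtration generated by $\zeta_1,\dots,\zeta_m$. Given $\zeta_1,\dots,\zeta_{i-1}$, the variable $\Delta_i$ is a centered $\ell$-Lipschitz function of $\zeta_i$. Let $\E_i$ denote the corresponding conditional expectation.

(i) We have $|\Delta_i|\le\ell(|\zeta_i|+\E|\zeta_i|)$, so $\E_ie^{\Delta_i^2/(C\ell^2)}\le2$ for some $C=C(a,a')$. A centered variable $Y$ with $\E e^{Y^2/c}\le2$ satisfies $\E e^{\theta Y}\le e^{5c\theta^2/2}$ \cite[Lemma 3.8]{BW}. Hence $\E_ie^{\theta\Delta_i}\le e^{5C\ell^2\theta^2/2}$.

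(ii) We have $|\Delta_i|\le\ell$ and $\E_i\Delta_i^2\le\ell^2p$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we get $\E_ie^{\theta\Delta_i}\le e^{p\ell^2\theta^2}$ for $|\theta|\le1/\ell$.

In both cases, successive conditioning finishes the proof.
\end{proof}

\section{Empirical measures of independent particles}\label{app:C}

\begin{proof}[Proof of Lemma \ref{lem:indep}]
By Lemma \ref{lem:mf}, we may replace $\hat\mu_s$ by $\bar\mu^n_s$. We adapt the Fourier smoothing argument of Bobkov and Ledoux \cite{BL}. Put $w(x):=\jb x^{d+2}$, and let $\sigma_s$ be the signed measure $w\,(\bar\nu^n_s-\bar\mu^n_s)$. Let $\varphi_\eta:=\mathcal N(0,\eta^2\mathrm{Id})$. For a finite signed measure $\sigma$ with Fourier transform $\hat\sigma$, write
\[
\|\sigma\|_{-1}^2:=\int_{\R^d}\frac{|\hat\sigma(k)|^2}{1+|k|^2}\,dk .
\]
If $\phi$ is $1$-Lipschitz and $\phi(0)=0$, then $\psi:=\phi/w$ has Lipschitz constant and $H^1$ norm at most $C$. Split $\psi=(\psi-\psi*\varphi_\eta)+\psi*\varphi_\eta$. By duality, for $\eta\ge0$,
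\begin{equation}\label{eq:smooth}
W_1(\bar\nu^n_s,\bar\mu^n_s)\le C\eta\int w\,d(\bar\nu^n_s+\bar\mu^n_s)+C\|\varphi_\eta*\sigma_s\|_{-1}.
\end{equation}
Independence and Lemma \ref{lem:moment} give $\E|\hat\sigma_s(k)|^2\le C/n$. Lemma \ref{lem:moment} and Doob's inequality also give, for $q\ge2$ and $t\le s\le s'\le t+T$,
\begin{equation}\label{eq:incr}
\sup_u\E\sup_{s\le r\le s'}|\bar X_u(r)-\bar X_u(s)|^q\le C_q|s'-s|^{q/2}.
\end{equation}

\textbf{Case $d\ge2$.} Take $\eta=n^{-1/d}$. The integral $\int e^{-\eta^2|k|^2}(1+|k|^2)^{-1}dk$ is at most $C\log(2/\eta)$ for $d=2$, and at most $C\eta^{2-d}$ for $d\ge3$. So \eqref{eq:smooth} gives $\E W_1(\bar\nu^n_s,\bar\mu^n_s)\le C\gamma_d(n)$ for each $s$.

Apply Proposition \ref{prop:perturb}(i) to the drift of $\bar X^n$, with $\alpha=0$. It shows that $W_1(\bar\nu^n_s,\bar\mu^n_s)$ minus its mean has moment generating function at most $e^{C\theta^2/n}$. The expected maximum over the grid $s_l:=t+lT/n^2$, $0\le l\le n^2$, is therefore at most
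\[
C\gamma_d(n)+C\sqrt{\log(1+n)/n}\le C\gamma_d(n).
\]
By \eqref{eq:incr} with $q=4$,
\[
\E\max_{l<n^2}\ \sup_{s_l\le s\le s_{l+1}}|\bar X_u(s)-\bar X_u(s_l)|\le C(n^2\cdot n^{-4})^{1/4}=Cn^{-1/2}.
\]
This bounds the oscillation in $W_1$ of both $\bar\nu^n$ and $\bar\mu^n$ between grid points, and the claim follows.

\textbf{Case $d=1$.} Take $\eta=0$. We have $\|\delta_x-\delta_y\|_{-1}^2=2\pi(1-e^{-|x-y|})$, and hence
\[
\|w(x)\delta_x-w(y)\delta_y\|_{-1}\le C\big(w(x)+w(y)\big)|x-y|^{1/2}.
\]
For independent centered elements $Z_i$ of a Hilbert space, the Marcinkiewicz--Zygmund inequality gives $\E|\frac1n\sum_iZ_i|^8\le Cn^{-4}\max_i\E|Z_i|^8$. With \eqref{eq:incr} and Lemma \ref{lem:moment}, we obtain
\[
\E\|\sigma_t\|_{-1}^8\le Cn^{-4},\qquad \E\|\sigma_s-\sigma_{s'}\|_{-1}^8\le Cn^{-4}|s-s'|^2 .
\]
Kolmogorov's criterion, applied to the continuous process $\sqrt n\,\sigma_s$, gives $\E\sup_{t\le s\le t+T}\|\sigma_s\|_{-1}\le Cn^{-1/2}$. The claim follows from \eqref{eq:smooth}.
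\end{proof}

\end{document}
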